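\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\veps}{\varepsilon}
\newcommand{\wti}{\widetilde}

\title{Helium-type systems up to critical coupling:\\
a short proof of the sharp decay bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hundertmark, Jex and Lange determined the anisotropic decay of the ground state
of a two-electron atom, uniformly in the strength of the repulsion up to the
value at which the ground state energy reaches the essential spectrum.
We give a short proof of their upper and lower bounds. It uses one explicit
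supersolution, one explicit subsolution, and Harnack's inequality. Both
comparison functions depend only on the distances of the electrons from the
nucleus. The proof also improves the result: the fractional-power errors in the
exponent become logarithmic.

\smallskip\noindent
\textbf{Keywords:} two-electron atoms, threshold eigenfunctions, pointwise
decay, comparison principle
\end{abstract}

\section{Introduction}

An atom with two electrons and a fixed nucleus of charge $Z$ is described, after
scaling, by the operator
\begin{equation}\label{eq:H}
 H_U=-\Delta+V_U,\qquad
 V_U(x)=-\frac1{|x_1|}-\frac1{|x_2|}+\frac{U}{|x_1-x_2|}
\end{equation}
on $L^2(\R^6)$. Here $x=(x_1,x_2)\in\R^3\times\R^3$ and $U=1/Z$; we also allow
$U=0$. The form domain of $H_U$ is $H^1(\R^6)$. By the HVZ theorem
\cite[Theorem XIII.17]{RS}, its essential spectrum is $[-\frac14,\infty)$.

The energy $E_U=\inf\sigma(H_U)$ is an infimum of nondecreasing affine
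functions of $U$, so it is concave, nondecreasing and continuous. Clearly
$E_0=-\frac12$. Bethe \cite{Bethe} showed that $E_1<-\frac14$. Lieb \cite{Lieb}
showed that a nucleus of charge $Z$ binds fewer than $2Z+1$ electrons, which
gives $E_2=-\frac14$. Therefore the critical coupling satisfies
\begin{equation}\label{eq:Uc}
 1<U_c:=\min\{U\ge0: E_U=-\tfrac14\}\le 2 .
\end{equation}
For $U<U_c$ the energy $E_U$ is an eigenvalue. Whenever it is an eigenvalue, it
is simple and has a positive eigenfunction \cite[Section XIII.12]{RS}. We denote
this eigenfunction, normalized in $L^2$, by $\psi_U$.

The decay of $\psi_U$ is governed by the ionization energy $\veps_U$ and by the
net charge which a distant electron sees. Following Hundertmark, Jex and Lange
\cite{HJL}, put
\begin{equation}\label{eq:F}
 \veps_U=-\tfrac14-E_U,\qquad a_U=(U-1)_+^{1/2},\qquad
 F_U(r)=\int_0^r\Big(\veps_U+\frac{a_U^2}{t}\Big)^{1/2}dt .
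\end{equation}
Thus $F_U(r)\sim\veps_U^{1/2}r$ for $U<U_c$, while
$F_{U_c}(r)=2(U_c-1)^{1/2}r^{1/2}$. With $|x|_\infty=\max(|x_1|,|x_2|)$ and
$|x|_0=\min(|x_1|,|x_2|)$, let
\[
 G_U(x)=F_U(|x|_\infty)+\tfrac12|x|_0 .
\]

\begin{theorem}[Two-sided bound for all couplings]\label{thm:main}
The operator $H_U$ has a ground state for every $0\le U\le U_c$. There are
constants $C,N>0$ such that
\begin{equation}\label{eq:main}
 C^{-1}(1+|x|)^{-N}e^{-G_U(x)}\le\psi_U(x)\le C(1+|x|)^{N}e^{-G_U(x)}
\end{equation}
for all $x\in\R^6$ and all $0\le U\le U_c$.
\end{theorem}

For any $K_1,\kappa_1>0$, the quantity $N\ln(1+|x|)-K_1|x|_\infty^{\kappa_1}$ is
bounded above. Hence we obtain at once

\begin{corollary}[The bounds of Hundertmark, Jex and Lange]\label{cor:HJL}
Let $K_1,\kappa_1,\kappa_2>0$ and $K_2\ge0$, and set
\[
 F^U_\pm(x)=F_U(|x|_\infty)+\tfrac12|x|_0
 \mp\big(K_1|x|_\infty^{\kappa_1}+K_2|x|_0^{\kappa_2}\big).
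\]
There are constants $C_\pm>0$, depending only on $K_1$ and $\kappa_1$, such that
\[
 C_-e^{-F^U_-(x)}\le\psi_U(x)\le C_+e^{-F^U_+(x)}
 \qquad\text{for all }x\in\R^6,\ 0\le U\le U_c .
\]
\end{corollary}

\begin{remark}
Corollary \ref{cor:HJL} contains Theorems 1.1--1.3 of \cite{HJL}, including the
critical case $U=U_c$ and the uniformity in $U$. In those theorems $K_2>0$ and
$\kappa_2>1/2$, and $\kappa_1>1/6$ is required when the critical coupling is
included. None of these restrictions is needed here. We use no result of
\cite{HJL}.
\end{remark}

\begin{remark}
We have not optimized $N$, but one cannot take $N=0$. Indeed, at $U=U_c$ the
one-particle density satisfies
$\rho(y)^{1/2}\le C_\delta|y|^{-3/4+\delta}e^{-F_{U_c}(|y|)}$ for every
$\delta>0$ and large $|y|$, see \cite[Section 4]{HHS}.
\end{remark}

For fixed $U<U_c$, anisotropic bounds have a long history. Upper bounds were
proved by Deift, Hunziker, Simon and Vock \cite{DHSV} and, with polynomial
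prefactors, by T.~and M.~Hoffmann-Ostenhof and Ahlrichs \cite{HHA}. Lower bounds
are due to T.~Hoffmann-Ostenhof \cite{HO} and to Carmona and Simon \cite{CS}.
Ahlrichs, M.~and T.~Hoffmann-Ostenhof and Morgan \cite{AHHM} took screening into
account and obtained upper and lower bounds with essentially the same decay.

At $U=U_c$, the existence of a ground state and bounds on its density go back to
M.~and T.~Hoffmann-Ostenhof and Simon \cite{HHS}; see also \cite{FLS}. Recently
Goto \cite{Goto} proved, for fixed coupling and including the threshold, that
$\psi_U(x)/\rho(x_1)^{1/2}$ approaches the hydrogen ground state in $x_2$,
uniformly for $|x_2|\le|x_1|^\alpha$ with $\alpha<1$. That result is more
precise than \eqref{eq:main} when one electron stays near the nucleus. Its error
term is additive and polynomially small, so it does not determine the size of
$\psi_U$ when $|x|_0\gg\ln|x|_\infty$.

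To our knowledge, \cite{HJL} contains the only earlier proof of global bounds
with the exponent $G_U$ up to critical coupling. The upper bound there combines
localization in paraboloidal regions, a weighted $L^2$ estimate, and a
comparison argument in an intermediate region. The lower bound uses two
subsolutions in different regions. The second of these involves $|x_1-x_2|$, in
order to absorb the singularity of the repulsion.

\medskip\noindent
\textbf{Strategy of the proof:}
Write $r_j=|x_j|$, and let
\[
 \Phi(x)=e^{-F_U(r_1)-r_2/2},\qquad \wti\Phi(x_1,x_2)=\Phi(x_2,x_1).
\]
We show that, outside a fixed ball and for a fixed large $n$,
\[
 |x|^n\big(r_1^2\,\Phi+r_2^2\,\wti\Phi\big)\ \text{ is a supersolution,}\qquad
 |x|^{-36}\,(r_1^2-r_2^2)_+^8\,\Phi\ \text{ is a subsolution.}
\]
Three observations lie behind these formulas.
\begin{enumerate}
\item Multiplication by $|x|^n$ produces a term of size
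$n\,(r_1F_U'(r_1)+r_2/2)/|x|^2$. It controls the error of the WKB approximation
and the error of replacing $U/|x_1-x_2|$ by $U/r_1$ at the same time. No
localization is needed.
\item The function $e^{-G_U}$ has a kink at $r_1=r_2$, of the wrong sign for a
supersolution. A symmetrized sum has no kink, and the factors $r_j^2$ make its
smaller term harmless.
\item The subsolution may vanish at $r_1=r_2$, because Harnack's inequality
bridges a gap of width one. The crude estimate $|x_1-x_2|\ge r_1-r_2$ then
suffices. The resulting singularity is paid for by the difference
$\frac12-F_U'$ of the two decay rates, which is at least $U/16$ at large
distances.
\end{enumerate}
The weight $F_U$ is taken from \cite{HJL}. That paper also uses the inequality
$F_U'\le\frac12$ at large distances, and a subsolution vanishing on the boundary
of a paraboloidal region. Comparison methods for atoms and symmetrized products
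with polynomial prefactors appear already in \cite{HHA}.

\medskip\noindent
\textbf{Organization of the paper:}
Section \ref{sec:weight} collects estimates for $F_U$ and two identities.
Sections \ref{sec:upper} and \ref{sec:lower} prove the upper and lower bounds up
to the factor $\psi_U(0)$. Section \ref{sec:final} removes this factor and
treats existence at $U_c$. The appendix contains the two standard tools,
Harnack's inequality and a comparison principle.

\section{The exponential weight}\label{sec:weight}

From now on $0\le U\le U_c$. The letters $c$ and $C$ denote positive constants
independent of $U$ and $x$. We abbreviate $L=H_U-E_U$ and $p=F_U'$.

\begin{lemma}\label{lem:p}
There is a constant $c_0>0$, independent of $U$, such that
\begin{align}
 p(r)&\ge c_0r^{-1/2}\quad\text{and}\quad p(r)\ge c_0(1-U)_+
   &&\text{for } r\ge1,\label{eq:p-lower}\\
 1-2p(r)&\ge U/8 &&\text{for } r\ge8.\label{eq:p-gap}
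\end{align}
Moreover, for all $r>0$,
\begin{equation}\label{eq:p-easy}
 -\frac{p(r)}{2r}\le p'(r)\le0,\qquad
 2c_0(\sqrt r-1)\le F_U(r)\le\frac r2+2\sqrt r .
\end{equation}
\end{lemma}

\begin{proof}
The function $U\mapsto\veps_U+a_U^2$ is continuous on $[0,U_c]$, and positive
because $U_c>1$. Let $c_0^2$ be its minimum. Then $p(r)^2\ge c_0^2/r$ for
$r\ge1$, and $p^2=\veps_U\ge c_0^2$ if $U\le1$. This is \eqref{eq:p-lower}.

The function $U\mapsto\veps_U$ is convex, with $\veps_0=\frac14$ and
$\veps_2=0$. So $\veps_U\le\frac14-\frac U8$. Also $a_U^2\le U/2$, since
$U\le2$. For $r\ge8$ we get
\[
 4p(r)^2\le1-\frac U2+\frac{2U}r\le1-\frac U4\le\Big(1-\frac U8\Big)^2 ,
\]
which is \eqref{eq:p-gap}. Finally, \eqref{eq:p-easy} follows from
$p'=-a_U^2/(2r^2p)$, from \eqref{eq:p-lower}, and from
$p(r)\le\frac12+r^{-1/2}$.
\end{proof}

If $r_1\ge r_2$, then $\Phi=e^{-G_U}$, and \eqref{eq:p-gap} and
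\eqref{eq:p-easy} give
\begin{equation}\label{eq:swap}
 \frac{\wti\Phi}{\Phi}=\exp\int_{r_2}^{r_1}\Big(p(t)-\frac12\Big)dt
 \le e^{F_U(8)}\le C .
\end{equation}

In the formulas below, $p$ and $p'$ are evaluated at $r_1$ unless another
argument is shown, and $\partial_j=\partial/\partial r_j$. We have
\[
 -\frac{\Delta\Phi}{\Phi}=p'+\frac{2p}{r_1}-p^2+\frac1{r_2}-\frac14,
\]
as well as $p^2=\veps_U+a_U^2/r_1$ and $1+a_U^2=U+(1-U)_+$. Therefore, for a
function $m=m(r_1,r_2)$,
\begin{equation}\label{eq:id1}
\begin{gathered}
 L(m\Phi)=\big(-\Delta m+2p\,\partial_1m+\partial_2m+Qm\big)\Phi,\\
 Q=\frac U{|x_1-x_2|}-\frac U{r_1}-\frac{(1-U)_+}{r_1}+\frac{2p}{r_1}+p' .
\end{gathered}
\end{equation}
Next let $\Lambda=-x\cdot\nabla$. Since $\Delta|x|^n=n(n+4)|x|^{n-2}$ in $\R^6$,
we have for every $n\in\R$
\begin{equation}\label{eq:id2}
 L(|x|^nf)=|x|^n\Big(Lf+\frac{2n\Lambda f-n(n+4)f}{|x|^2}\Big).
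\end{equation}
If $m$ is homogeneous of degree $k$, then
\begin{equation}\label{eq:D}
 \Lambda(m\Phi)=(D-k)\,m\Phi,\qquad\text{where } D=r_1p(r_1)+\frac{r_2}2 .
\end{equation}

Let $\Omega_R=\{|x|>R\}$. We call a real function $w\in H^1(\Omega_R)$ a
\emph{subsolution} in $\Omega_R$ if $Lw\le0$ there in the sense of
distributions, and a \emph{supersolution} if $Lw\ge0$.

For our two comparison functions it is enough to check these inequalities
pointwise almost everywhere. Indeed, both functions and their gradients are
bounded in $\Omega_R$ by a polynomial times $e^{-G_U}$, so they lie in
$H^1(\Omega_R)$ by \eqref{eq:p-easy}. They are locally Lipschitz, they are $C^2$
away from the subspaces $\{x_j=0\}$, and their pointwise Laplacians are locally
integrable. These subspaces have codimension three. Integration by parts outside
their $\delta$-neighborhoods therefore produces boundary terms of order
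$\delta^2$, and the pointwise and distributional Laplacians agree.

\section{Global upper bound}\label{sec:upper}

\begin{lemma}[The supersolution]\label{lem:super}
Let $f=r_1^2\,\Phi+r_2^2\,\wti\Phi$. There are $n,R>0$, independent of $U$, such
that $|x|^nf$ is a supersolution in $\Omega_R$.
\end{lemma}

\begin{proof}
Take $m=r_1^2$ in \eqref{eq:id1} and use $|x_1-x_2|\le r_1+r_2$. Since
$6r_1p+r_1^2p'\ge0$ by \eqref{eq:p-easy}, and since $U\le2$, we obtain
\begin{equation}\label{eq:half}
\begin{split}
 L(r_1^2\Phi)
 &\ge\Big(-6-\frac{Ur_1r_2}{r_1+r_2}-(1-U)_+r_1+6r_1p+r_1^2p'\Big)\Phi\\
 &\ge-\big(6+2|x|_0+(1-U)_+|x|_\infty\big)\Phi .
\end{split}
\end{equation}
This holds whichever of $r_1,r_2$ is larger. The last bracket is symmetric, so
exchanging the electrons gives the same bound for $L(r_2^2\wti\Phi)$, with
$\wti\Phi$ in place of $\Phi$.

As $f$ is symmetric, we may now assume $r_1\ge r_2$. By \eqref{eq:p-lower} we
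have $D\ge c_0\sqrt{r_1}$ for $r_1\ge1$. So for large $R$, independent of $U$,
we have $r_1\ge8$ and $D\ge2$ when $|x|>R$. Again by \eqref{eq:p-lower}, the
last bracket in \eqref{eq:half} is then at most $CD$. Together with
\eqref{eq:swap}, this yields
\[
 Lf\ge-C_1D\,\Phi,\qquad f\le C_1|x|^2\,\Phi
\]
with a constant $C_1$ independent of $U$. By \eqref{eq:D},
\[
 \Lambda f=(D-2)\,r_1^2\Phi+\Big(r_2p(r_2)+\frac{r_1}2-2\Big)r_2^2\wti\Phi
 \ge\frac12(D-2)|x|^2\,\Phi .
\]
Inserting these three bounds into \eqref{eq:id2} with $n=C_1+1$, we find
\[
 L(|x|^nf)\ge|x|^n\big(D-2n-C_1n(n+4)\big)\Phi .
\]
Since $D\ge c_0\sqrt{r_1}$, the right side is nonnegative once $R$ is large
enough.
\end{proof}

\begin{proposition}[Upper bound]\label{prop:upper}
If $H_U$ has a ground state, then on $\R^6$
\[
 \psi_U(x)\le C\psi_U(0)\,(1+|x|)^{n+2}e^{-G_U(x)} .
\]
\end{proposition}

\begin{proof}
On the ball $|x|\le R+1$ we have $\psi_U\le C\psi_U(0)$ by Harnack's inequality
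(Lemma \ref{lem:harnack}), and $e^{-G_U}\ge c$ by \eqref{eq:p-easy}. This proves
the claim on that ball. Since $f\ge|x|_\infty^2e^{-G_U}$, it also shows that
\[
 \psi_U\le C\psi_U(0)\,|x|^nf\qquad\text{for } R<|x|<R+1 .
\]
By Lemma \ref{lem:super} and the comparison principle (Lemma \ref{lem:comp}),
this inequality holds throughout $\Omega_R$. Finally, $f\le C|x|^2e^{-G_U}$ by
\eqref{eq:swap}.
\end{proof}

\section{Global lower bound}\label{sec:lower}

\begin{lemma}[The subsolution]\label{lem:sub}
Let $h=r_1^2-r_2^2$ and $g=(h_+)^8\,\Phi$. Then $|x|^{-36}g$ is a subsolution in
$\Omega_{12}$.
\end{lemma}

\begin{proof}
The function $g$ is $C^2$ across $\{h=0\}\cap\Omega_{12}$ and vanishes where
$h\le0$. So we may assume $r_1>r_2$. Then $r_1^2>|x|^2/2$, and in particular
$r_1>8$.

We apply \eqref{eq:id1} with $m=h^8$. Since $\Delta h=0$, we have $\Delta m\ge0$.
Writing $4pr_1-2r_2=4p(r_1-r_2)-2(1-2p)r_2$ and using \eqref{eq:p-gap}, we get
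\[
 \frac{2p\,\partial_1m+\partial_2m}{m}=\frac{8(4pr_1-2r_2)}{h}
 =\frac{32p}{r_1+r_2}-\frac{16(1-2p)r_2}{h}
 \le\frac{32p}{r_1}-\frac{2Ur_2}{h}.
\]
On the other hand, $|x_1-x_2|\ge r_1-r_2$ and $p'\le0$ give
\[
 Q\le\frac{Ur_2}{r_1(r_1-r_2)}+\frac{2p}{r_1}\le\frac{2Ur_2}{h}+\frac{2p}{r_1}.
\]
The two terms which are singular at $h=0$ cancel, and we are left with
\[
 Lg\le\frac{34p}{r_1}\,g\le\frac{68D}{|x|^2}\,g .
\]
By \eqref{eq:D}, $\Lambda g=(D-16)g$. Since $72\cdot16=36\cdot32$, identity
\eqref{eq:id2} with exponent $-36$ gives
\[
 L(|x|^{-36}g)=|x|^{-36}\Big(Lg-\frac{72D}{|x|^2}\,g\Big)\le0 .\qedhere
\]
\end{proof}

\begin{proposition}[Lower bound]\label{prop:lower}
If $H_U$ has a ground state, then on $\R^6$
\[
 \psi_U(x)\ge c\,\psi_U(0)\,(1+|x|)^{-36}e^{-G_U(x)} .
\]
\end{proposition}

\begin{proof}
For $|x|\le13$, Harnack's inequality gives $\psi_U\ge c\,\psi_U(0)$, which
proves the claim there. Since $|x|^{-36}g\le1$ in $\Omega_{12}$, Lemmas
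\ref{lem:sub} and \ref{lem:comp} then yield
\[
 \psi_U\ge c\,\psi_U(0)\,|x|^{-36}g\qquad\text{in }\Omega_{12}.
\]
Now let $|x|>12$. The ground state is unique, hence symmetric in $x_1$ and
$x_2$, so we may assume $r_1\ge r_2$. Move the outer electron outward by one
unit, to $x'=(x_1+x_1/r_1,\,x_2)$. Then $h(x')\ge1$, and
$\Phi(x')\ge e^{-1/2}\Phi(x)$ by \eqref{eq:p-gap}. Harnack's inequality on the
ball of radius $2$ around $x$ gives
\[
 \psi_U(x)\ge c\,\psi_U(x')\ge c\,\psi_U(0)\,(1+|x|)^{-36}\,\Phi(x),
\]
and $\Phi(x)=e^{-G_U(x)}$.
\end{proof}

\section{Normalization and existence at critical coupling}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $N=\max(n+2,36)$. By \eqref{eq:p-easy}, the $L^2$ norms of the functions
$(1+|x|)^{\pm N}e^{-G_U}$ are bounded above and below by positive constants
independent of $U$. Taking $L^2$ norms in Propositions \ref{prop:upper} and
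\ref{prop:lower}, we get $c\le\psi_U(0)\le C$. This proves \eqref{eq:main}
whenever a ground state exists, in particular for $U<U_c$.

It remains to show that $H_{U_c}$ has a ground state. This is known \cite{HHS},
but it also follows quickly from the upper bound. Let $U_k\nearrow U_c$ with
$U_k<U_c$. The functions $\psi_{U_k}$ have negative energy, so they are bounded
in $H^1(\R^6)$ by Hardy's inequality. By Rellich's theorem, a subsequence
converges to some $\psi$ weakly in $H^1$ and almost everywhere. By
\eqref{eq:main} and \eqref{eq:p-easy}, the sequence is dominated by the square
integrable function $C(1+|x|)^N\exp(-2c_0|x|_\infty^{1/2})$. Hence
$\|\psi\|_2=1$. For $\varphi\in C_0^\infty(\R^6)$ we have
$(V_{U_k}-E_{U_k})\varphi\to(V_{U_c}+\frac14)\varphi$ in $L^2$. So the weak
eigenvalue equation passes to the limit, and $H_{U_c}\psi=-\frac14\psi$.
\end{proof}

\appendix
\section{Harnack's inequality and the comparison principle}\label{app}

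We use the following classical result \cite[Theorems 8.20 and 8.22]{GT}. Let
$b_1,b_2$ be measurable vector fields and $q$ a measurable function on $\R^6$,
all bounded by $M$. Then every nonnegative weak solution
$u\in H^1_{\mathrm{loc}}(\R^6)$ of
\[
 \operatorname{div}(\nabla u+b_1u)+b_2\cdot\nabla u+qu=0
\]
is continuous. On every ball $B$ of radius $R$ it satisfies
$\sup_Bu\le C(M,R)\inf_Bu$.

\begin{lemma}[Harnack's inequality]\label{lem:harnack}
Let $0\le U\le U_c$, and let $0\le u\in H^1(\R^6)$ solve $(H_U-E_U)u=0$ weakly.
Then $u$ is continuous, and $\sup_Bu\le C_R\inf_Bu$ for every ball $B$ of radius
$R$. The constant $C_R$ depends neither on $U$ nor on the center of $B$.
\end{lemma}

\begin{proof}
As in \cite{HHSo}, we write the Coulomb potential as a divergence:
\[
 V_U=\operatorname{div}b,\qquad
 b=\nabla\Big(-\frac{|x_1|}2-\frac{|x_2|}2+\frac U4|x_1-x_2|\Big).
\]
The equation becomes $\operatorname{div}(\nabla u-bu)+b\cdot\nabla u+E_Uu=0$,
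and $b$ and $E_U$ are bounded uniformly in $U$.
\end{proof}

The next lemma is a simple version of Agmon's comparison principle \cite{Agmon}.

\begin{lemma}[Comparison principle]\label{lem:comp}
Let $0\le U\le U_c$. Let $v$ be a subsolution and $w$ a supersolution in
$\Omega_R$. If $v\le w$ for $R<|x|<R+1$, then $v\le w$ in $\Omega_R$.
\end{lemma}

\begin{proof}
Extend $u=(v-w)_+$ by zero to $\R^6$. Then $u\in H^1(\R^6)$, and $u=0$ for
$|x|<R+1$. Cutting off and mollifying, we see that $u$ is an $H^1$-limit of
nonnegative functions in $C_0^\infty(\Omega_R)$. By Hardy's inequality we may
therefore test $L(v-w)\le0$ with $u$, which gives
\[
 \int_{\R^6}\Big(|\nabla u|^2+(V_U-E_U)u^2\Big)\,dx\le0 .
\]
Since $H_U\ge E_U$, this forces $(H_U-E_U)u=0$. As $u$ is nonnegative and
vanishes on a ball, Lemma \ref{lem:harnack} shows that $u=0$.
\end{proof}

\end{document}
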